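\documentclass[nofootinbib,pra,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\oo}{{\circ}}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Directed and selective propagation of arbitrarily large multimers using lattice modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniform modulation of the hopping can transport bound clusters of arbitrarily many fermions in the extended Hubbard chain. For every even atom number $N\geq4$, a cycle of at most seven resonant pulses moves an $N$-atom multimer by one site in a chosen direction, without spreading or breaking. The speed therefore does not decay with $N$. A second protocol picks a multimer from an infinite family by its size and moves it by $d$ sites, leaving all other sizes in place. It takes a time of order $N+|d|$, which is optimal. The protocols are exact in the rotating-wave approximation, and we bound the corrections rigorously.
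\end{abstract}

\maketitle

\section{Introduction}

Strong interactions in a deep optical lattice hold atoms together in long-lived clusters, because the lattice cannot supply or absorb the energy needed to separate them~\cite{winkler}. The same mechanism makes the clusters heavy. Moving $N$ atoms by one site takes at least $N$ hops, and if the intermediate states are off resonance the amplitude is exponentially small in $N$.

Dhar and Kinnunen~\cite{dk} proposed to make these hops resonant by modulating the lattice. They solved the resulting models for dimers and trimers, which spread in both directions from their initial position. They suggested that the idea extends to larger multimers, but noted that dead-end configurations might slow these down considerably.

Small clusters can also be made mobile by static degeneracies~\cite{fasttrimers,jinsong}, anyonic hopping~\cite{anyon} or Floquet engineering~\cite{rydberg}. Directed or number-selective motion is known for pairs~\cite{kudo,rubbo,drueke,pump}, and states of up to three photons can be sorted in a driven ring~\cite{sorting}. For general $N$, the closest results known to us are the bosonic slinky of Zhang and Song~\cite{slinky} and the quantum centipede of Krapivsky, Luck and Mallick~\cite{centipede}. The slinky needs all $N$ particles on two sites. The fermionic centipede keeps a finite maximal spreading velocity at large $N$, but it is held together by an imposed constraint. Both disperse, and neither provides selection by size.

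Here we use the Hamiltonian and the modulation of Ref.~\cite{dk}, but apply the modulation in pulses. We obtain directed, dispersionless propagation for every even $N\geq4$, at a speed of at least $0.038\,t_\mathrm{m}$, where $t_\mathrm{m}$ is the modulation amplitude. Table~\ref{tab:walk} shows an example. We also obtain selection by size in optimal time, although no hop is sensitive to more than four sites.

The use of global resonant pulses on a periodic pattern, with the ends addressed through their different resonances, is due to Lloyd and Benjamin~\cite{lloyd,benjamin}. Related schemes for mobile atoms switch individual sets of bonds, for example with a superlattice~\cite{wampler,hu,calliari}. In our case the lattice is uniform. The pattern is the spin order of the multimer itself, which is dismantled at the rear and rebuilt at the front.

Section~\ref{sec:model} defines the model and Section~\ref{sec:pulses} lists the resonant transitions. Section~\ref{sec:effective} derives the propagation cycles and Section~\ref{sec:select} the selective protocol. Sections~\ref{sec:exact} and~\ref{sec:cw} compare them with the exact dynamics and with continuous modulation. Section~\ref{sec:exp} discusses experimental requirements, and Section~\ref{sec:concl} concludes.

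\begin{table}[ht]
\caption{One propagation cycle for $N=14$. Here $D$ is a doublon and $\oo$ an empty site. Each row follows from the previous one by the pulse on the left. The last row is the first one, moved by one site and with reversed spins. The binary words are defined in Section~\ref{sec:effective}.}
\label{tab:walk}
\[
\begin{array}{c|cccccccccccc|c}
 &\up&\dn&\dn&D&\up&\up&\dn&\dn&D&\up&D&\oo&001011\\
P&\oo&D&\dn&D&\up&\up&\dn&\dn&D&\up&\up&\dn&110100\\
C_\up&\oo&D&\dn&\up&\up&D&\dn&\dn&\up&\up&D&\dn&101010\\
C_\dn&\oo&D&\dn&\up&\up&\dn&\dn&D&\up&\up&D&\dn&100110\\
E_\dn&\oo&\dn&D&\up&\up&\dn&\dn&D&\up&\up&\dn&D&010101\\
C_\up&\oo&\dn&\up&\up&D&\dn&\dn&\up&\up&D&\dn&D&001011
\end{array}
\]
\end{table}

\section{Model}
\label{sec:model}

We consider two-component fermions on a chain, with $\hbar$ and the lattice spacing set to one. The Hamiltonian is
\begin{align}
H(t)&=H_\mathrm{int}+\left[t_0+t_\mathrm{m}\cos(\omega t+\varphi)\right]T,\qquad
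T=\sum_{i,\sigma}\left(\hat c^\dagger_{i+1,\sigma}\hat c_{i\sigma}+\mathrm{H.c.}\right),\label{eq:H}\\
H_\mathrm{int}&=U\sum_i\hat n_{i\up}\hat n_{i\dn}+\sum_{i,\sigma,\sigma'}V_{\sigma\sigma'}\hat n_{i\sigma}\hat n_{i+1,\sigma'},\nonumber
\end{align}
with $0<t_\mathrm{m}\leq t_0$. We write $V=V_{\up\dn}=V_{\dn\up}$ and $V_\sigma=V_{\sigma\sigma}$. A pulse is a time interval with fixed $\omega$ and $\varphi$. The bare hopping $t_0$ is never switched off.

Throughout, $x$ denotes either spin and $y$ the opposite one. A singlon is a singly occupied site. A configuration is \emph{connected} if there is no empty site between its outermost atoms. We treat one multimer at a time.

Let an atom of spin $x$ hop from site $i$ to an adjacent site $j$. Let $a$ be the site behind $i$ and $e$ the site beyond $j$. The interaction energy changes by
\begin{equation}
\epsilon=s(U-V)+pV_x+qV,\qquad s=n_{jy}-n_{iy},\quad p=n_{ex}-n_{ax},\quad q=n_{ey}-n_{ay}.
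\label{eq:eps}
\end{equation}
We call a hop with $s=p=q=0$ \emph{free}. Up to an overall sign, the other hops fall into 22 classes: four with $p=0$, and nine with $p\neq0$ for each spin. We drive seven of them, with pulses named as follows:
\begin{equation}
C_x:\ \omega=|V_y-V|,\qquad E_x:\ \omega=|V_y|,\qquad P:\ \omega=|U|,\qquad Q_x:\ \omega=|U-V+V_x|.
\end{equation}
We assume that all 22 frequencies $|\epsilon|$ are at least $\delta>0$, and that each driven frequency differs from the other 21 by at least $\delta$. This holds for generic interactions, and Section~\ref{sec:exp} gives an example.

Let $T_\epsilon$ be the part of $T$ that changes $H_\mathrm{int}$ by $\epsilon$. In the interaction picture, the nonoscillating part of Eq.~\eqref{eq:H} is
\begin{equation}
\bar H=t_0T_0+\frac{t_\mathrm{m}}{2}\left(e^{-i\varphi}T_\omega+e^{i\varphi}T_{-\omega}\right).
\label{eq:rwa}
\end{equation}
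We work with this rotating-wave Hamiltonian until Section~\ref{sec:exact}. Overall phases of states are omitted.

\section{Pulse driven propagation}
\label{sec:pulses}

The multimer in Table~\ref{tab:walk} moves like a conveyor belt. Two atoms at the rear merge into a doublon. The doublon travels forward through the spin string and splits into two atoms at the front. Many doublons travel at once, which is why a longer multimer need not be slower.

To exclude dead ends and breakup we need all the transitions contained in Eq.~\eqref{eq:rwa}. They follow from Eq.~\eqref{eq:eps}. For $s=0$ the two middle sites undergo $Dx\leftrightarrow xD$ or $y\oo\leftrightarrow\oo y$, where a $y$ atom hops. For $s=\pm1$ they undergo $xy\leftrightarrow\oo D$. The values of $p$ and $q$ then restrict the two outer sites. Up to mirror images, the complete list of transitions that can act on a connected configuration with $N\geq4$ is
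\begin{equation}
\begin{array}{l|l|l}
&\text{wanted}&\text{unwanted}\\\hline
\text{free}& &aDxa\leftrightarrow axDa\\
C_x&yDxx\leftrightarrow yxDx&\\
E_x&\oo Dxy\leftrightarrow\oo xDy&xDxD\leftrightarrow xxDD,\quad \oo\oo yy\leftrightarrow\oo y\oo y\\
P&\oo xyy\leftrightarrow\oo\oo Dy&xxyD\leftrightarrow x\oo DD\\
Q_x&\oo xyx\leftrightarrow\oo\oo Dx&yxyD\leftrightarrow y\oo DD
\end{array}
\label{eq:list}
\end{equation}
In the first row the two outer sites have the same content $a$. The free hops and the pulse $P$ involve both values of $x$. Our protocols are built so that no unwanted pattern is ever present while its transition is active.

\section{Effective multimer model}
\label{sec:effective}

\subsection{Multimers as binary words}

Take a string of $2M$ singlons made of $M\geq1$ pairs of alternating orientation, $(xy)(yx)(xy)\cdots$. Insert $b_j\in\{0,1\}$ doublons in the middle of pair $j$. Add $b_0\in\{0,1\}$ doublons at the left end and $b_{M+1}\in\{0,1\}$ at the right end. We denote this connected configuration by the word $b_0b_1\cdots b_{M+1}$. Its atom number is
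\begin{equation}
N=2M+2\sum_jb_j .
\end{equation}
Powers of letters will denote repetition.

In such a string, singlons that are two places apart always have opposite spins, and so do the first two and the last two. Moreover, doublons are never adjacent. Hence the patterns $aDxa$, $yxyD$, $\oo\oo yy$ and $xxDD$ are absent. This remains true if some doublons sit between pairs, as long as none are adjacent.

In a word no doublon sits between equal spins, so $xDxD$ is absent as well. The only remaining unwanted pattern is $xxyD$. It requires a word that begins with $10$ or ends with $01$.

\subsection{Action of the pulses}

\emph{Conveyor pulses.} Neighboring pairs meet in a block $xx$ or $yy$. Around a block $xx$ with one or two doublons, $C_x$ couples the states
\begin{equation}
yDxxy\leftrightarrow yxDxy\leftrightarrow yxxDy,\qquad
yxDxDy\leftrightarrow yDxxDy\leftrightarrow yDxDxy .
\end{equation}
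By Eq.~\eqref{eq:list} these chains are closed. The flanking $y$ atoms do not move, so different blocks evolve independently.

Both couplings in a chain have modulus $t_\mathrm{m}/2$, and the eigenvalues are $0$ and $\pm t_\mathrm{m}/\sqrt2$. After a time $\sqrt2\pi/t_\mathrm{m}$ the propagator is $+1$ on the zero mode and $-1$ on its complement. Up to phases it thus exchanges the outer states and preserves the middle one, which is the familiar three-site perfect transfer~\cite{christandl}.

With this duration, $C_x$ exchanges $b_j$ and $b_{j+1}$ across every block $xx$. We write $C_1$ for the conveyor pulse that exchanges positions $(1,2),(3,4),\dots$ and $C_2$ for the one that exchanges $(2,3),(4,5),\dots$. Only positions $1,\dots,M$ take part.

\emph{End pulses.} The other wanted transitions are two-level systems, and we give their pulses the duration $\pi/t_\mathrm{m}$. Then $E_x$ exchanges the two outermost letters at each end whose outermost singlon is $x$. For odd $M$ the two ends have opposite spins and are addressed separately, by pulses that we call $E_\mathrm{L}$ and $E_\mathrm{R}$. For even $M$ a single pulse $E$ acts independently on both ends.

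\emph{Pairing pulse.} We apply $P$ only when each end has one of three forms, on which it acts as
\begin{equation}
001\cdots\leftrightarrow11\cdots,\quad 01\cdots\ \text{unchanged};\qquad
\cdots100\leftrightarrow\cdots11,\quad \cdots10\ \text{unchanged}.
\label{eq:P}
\end{equation}
The innermost $1$ of each form will always belong to a pair. That pair is unaffected and separates the two ends, so they evolve independently and $xxyD$ never arises. The step $001\to11$ moves the edge of the multimer inward by one site, and its reverse moves the edge outward. The pulses $C$ and $E$ do not move the edges.

The operator $T_0$ annihilates every state that occurs during these pulses. Each pulse is therefore inverted by the same pulse with $\varphi\to\varphi+\pi$.

\subsection{Multimer propagation speed}

The following cycles, with $n\geq1$, cover all even $N\geq6$. For $N=6n+2$,
\begin{equation}
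0(01)^n1\go{P}1(10)^n0\go{C_1}1(01)^n0\go{C_2}10(01)^{n-1}10\go{E}0(10)^n1\go{C_1}0(01)^n1 .
\label{eq:c2}
\end{equation}
For $N=6n+4$,
\begin{equation}
\begin{split}
0(01)^n10&\go{P}1(10)^{n-1}110\go{E}1(10)^n1\go{C_1}1(01)^n1\go{E}01(10)^{n-1}11\\
&\go{P}01(10)^n0\go{C_2}0(10)^n10\go{C_1}0(01)^n10 .
\end{split}
\end{equation}
For $N=6n$,
\begin{equation}
\begin{split}
0(01)^n0&\go{P}1(10)^n\go{E_\mathrm{R}}1(10)^{n-1}01\go{C_1}(10)^n1\go{C_2}10(01)^{n-1}1\\
&\go{E_\mathrm{L}}(01)^n1\go{P}0(10)^n0\go{C_1}0(01)^n0 .
\end{split}
\end{equation}
Every $P$ acts on ends of the forms in Eq.~\eqref{eq:P}. In each cycle the left end loses one pair, the right end gains one, and the word returns to itself. The multimer has thus moved one site to the right, with all spins reversed. The next cycle uses the same pulses with $\up$ and $\dn$ interchanged.

For $N=4$, Eq.~\eqref{eq:list} directly gives the cycle
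\begin{equation}
\up\dn\up\dn\oo\go{Q_\up}\oo D\up\dn\oo\go{E_\up}\oo\up D\dn\oo\go{E_\dn}\oo\up\dn D\oo\go{Q_\dn}\oo\up\dn\up\dn .
\end{equation}

No cycle has more than three conveyor pulses and four other pulses. This proves our first result. \emph{For every even $N\geq4$ there is an $N$-atom multimer that stays connected at all times and advances by exactly one site per cycle, at a speed}
\begin{equation}
v\geq\frac{t_\mathrm{m}}{(4+3\sqrt2)\pi}>0.038\,t_\mathrm{m}.
\label{eq:v}
\end{equation}
The inverse cycle moves it to the left. For $N=6n+2$, Eq.~\eqref{eq:c2} gives the larger value $t_\mathrm{m}/[(2+3\sqrt2)\pi]\approx0.051\,t_\mathrm{m}$. Two cycles act as a translation by two sites, so any wave packet made of translates of the multimer keeps its shape.

\section{Size-selective propagation}
\label{sec:select}

For $M\geq2$, let $S_M$ be the string of $M$ alternating pairs that starts with $\up\dn$, with its first and last pairs each written twice. For example,
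\begin{equation}
S_2=\up\dn\;\up\dn\;\dn\up\;\dn\up,\qquad S_3=\up\dn\;\up\dn\;\dn\up\;\up\dn\;\up\dn .
\end{equation}
This family has one member for each even $N=2M+4\geq8$. For even $M$ the string is its own mirror image, so no uniform modulation can give it a direction. All the remaining members can be addressed individually. \emph{For every odd $L\geq3$ and every even $d$, a pulse sequence of duration at most}
\begin{equation}
\tau=c\,\frac{N+|d|}{t_\mathrm{m}},\qquad N=2L+4,
\label{eq:tau}
\end{equation}
\emph{translates $S_L$ by $d$ sites and returns every other $S_M$ to its initial state.} Here and below, $c$ denotes positive numerical constants. All multimers stay connected, and the unselected ones never leave the sites that they initially cover.

The strings $S_M$ contain no doublons and end in $xyx$. By Eq.~\eqref{eq:list} they are unaffected by $C$, $E$ and $P$. The two pulses $Q_\up Q_\dn$ convert $S_M$ into the word $10^M1$ and back. No unwanted pattern appears on the way, since the three singlons next to an end doublon are $xyy$. A word that begins with $01$ and ends with $10$ is unaffected by $Q_x$.

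Suppose that we have sequences $\tilde E_x$ that act as $E_x$ on words with $M=L$, and as the identity on words with any other $M\geq2$. Then
\begin{equation}
S_M\go{Q_\up Q_\dn}10^M1\go{\tilde E_\up\tilde E_\dn}
\begin{cases}010^{L-2}10\\10^M1\end{cases}
\go{Q_\up Q_\dn}
\begin{cases}010^{L-2}10,&M=L,\\S_M,&M\neq L.\end{cases}
\label{eq:mark}
\end{equation}
Appendix~\ref{app:move} translates the word $010^{L-2}10$ by $d$ sites with $O(L+|d|)$ pulses of types $C$, $E$ and $P$. The other multimers do not respond to these. Inverting Eq.~\eqref{eq:mark} then completes the protocol. It remains to construct $\tilde E_x$ from $O(L)$ pulses, which we do by Ramsey interferometry on the time that a doublon needs to cross the multimer.

Apply $L-1$ conveyor pulses $C_y,C_x,C_y,\dots$. After the $m$th one, insert the kick $E_\up^2E_\dn^2$ if $\kappa_m=1$, where the numbers $\kappa_m\in\{0,1\}$ are fixed below. Then undo the conveyor pulses without kicks. A kick is a full Rabi cycle at each end, so it multiplies a word by $(-1)^{b_0+b_1+b_M+b_{M+1}}$. The conveyor phases cancel, and the whole sequence is a diagonal operator
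\begin{equation}
\Phi=\prod_jz_j^{\,b_j},\qquad z_j=\pm1 .
\end{equation}

Count positions from an end whose outermost singlon is $x$. Let $h_M(m)=1$ if the letter that starts at position 1 is at position 1 or $M$ after $m$ conveyor pulses, and let $h_M(m)=0$ otherwise. Then
\begin{equation}
z_0=(-1)^{\sum_m\kappa_m},\qquad z_1=(-1)^{\sum_m\kappa_mh_M(m)} .
\end{equation}
The letter advances by one position per pulse until it reaches $M$. Hence $h_M(m)=0$ for $1\leq m<M-1$, and $h_M(M-1)=1$. We require
\begin{equation}
\sum_{m=1}^{L-1}\kappa_mh_M(m)\equiv\begin{cases}1,&M=L,\\0,&M\neq L,\end{cases}\pmod 2 .
\end{equation}
For $M>L$ this holds automatically. For $M=2,\dots,L$ it is a triangular system with unit diagonal, so it has a solution. This choice cancels the repeated arrivals that occur in shorter multimers.

Let $R$ be the pulse $E_x$ with half its usual duration. The generator of $R$ commutes with $\Phi$ if $z_0=z_1$ and anticommutes with it otherwise. Accordingly, $R^{-1}\Phi R$ equals $\Phi$ or $\Phi E_x$. If $\sum_m\kappa_m$ is even, the second case occurs exactly for $M=L$, and we take $\tilde E_x=R^{-1}\Phi R$. If the sum is odd, it occurs exactly for $M\neq L$, and we append one more pulse $E_x$. This proves Eq.~\eqref{eq:tau}.

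\section{Comparison with the exact dynamics}
\label{sec:exact}

Consider any of the above protocols, with total duration $\tau$. Let $\psi$ be the final state under the full Hamiltonian~\eqref{eq:H}, in the interaction picture, and let $\bar\psi$ be the state predicted by Eq.~\eqref{eq:rwa}. Appendix~\ref{app:error} shows that
\begin{equation}
\|\psi-\bar\psi\|\leq250\,N\,\frac{t_0^2\tau}{\delta},\qquad
\left|\langle\hat n_{i\sigma}\rangle_\psi-\langle\hat n_{i\sigma}\rangle_{\bar\psi}\right|\leq c\,\frac{t_0}{\delta}\,(1+t_0\tau)^2 .
\label{eq:error}
\end{equation}
Take $t_\mathrm{m}/t_0$ fixed and use the cycles of Section~\ref{sec:effective}. The entire multimer is then transported over $d$ sites with high fidelity once $\delta/t_0$ is large compared with $N|d|$. The second bound does not involve $N$. The moving density profile is therefore reproduced for all sizes at one fixed interaction strength, with $\delta/t_0$ large compared with $d^2$.

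The scaling in Eq.~\eqref{eq:tau} cannot be improved. To see this we use the Lieb-Robinson bound~\cite{lr,kliesch} in the following form. Let a chain evolve under time-dependent, number-conserving terms of fixed range and norm at most $J$. After a time $\tau$, an evolved single-site observable of norm one differs by at most $c\,e^{cJ\tau-\ell}$ from an operator supported within distance $\ell$ of that site. In the interaction picture each hop acts on four sites. For any modulation that keeps the hopping below $2t_0$ in modulus, the bound thus holds with $J=4t_0$, whatever the interactions.

Now align the left edges of $S_L$ and $S_{L+1}$. The two strings agree on their first $N-2$ sites. After a successful selection with $d\neq0$, some site at or to the left of this edge is occupied in one case and empty in the other. This requires $ct_0\tau\geq N-c$. Comparing the leading edge of the displaced multimer with the vacuum gives $ct_0\tau\geq|d|-c$ in the same way. For fixed $t_\mathrm{m}/t_0$, the duration in Eq.~\eqref{eq:tau} is therefore optimal up to a constant factor.

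\section{Comparison with continuous modulation}
\label{sec:cw}

Reference~\cite{dk} keeps the modulation on permanently. In the rotating-wave approximation, a hop is then allowed whenever $|\epsilon|$ lies in a fixed set $\Omega$ consisting of zero and the applied frequencies. In this section we drop the assumption on $\delta$.

\emph{If $V_\up=V_\dn=V\neq0$, then for any $U$ and $\Omega$ a connected multimer with $N\geq4$ is either pinned or can reach a disconnected configuration.} Suppose that all reachable configurations are connected and that the left edge advances from site $i$ to $i+2$. Consider its last step from $i$ to $i+1$ before it first reaches $i+2$. This step is a hop $\oo xy\to\oo\oo D$. Just before it, the atom $x$ could instead have left the multimer at frequency $|V|$, so $|V|\notin\Omega$.

The new doublon must later pass an atom to the right, $\oo Dxe\to\oo xDe$. Since $N\geq4$, site $e$ holds $n_e\geq1$ atoms, and the frequency is $n_e|V|$. Hence $n_e=2$ and $2|V|\in\Omega$. But the resulting end $\oo xD$ loses its outer atom at exactly this frequency, a contradiction. The mirror argument applies to the right edge.

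\emph{If $V_\up=V_\dn=V/2\neq0$ and $U=-V$, the single frequency $\omega=|V|/2$ gives a connected, mobile multimer for every even $N\geq10$.} Now $\epsilon=(-4s+p+2q)V/2$. The allowed hops are the free ones, those of types $C$ and $E$, and $\oo xyD\leftrightarrow\oo\oo DD$. Consider the connected configurations whose singlons form consecutive pairs of opposite spins. This set is closed under the allowed hops, because an end $\oo\oo yy$ never occurs. Single hops of types $C$ and $E$ permute the letters of a word arbitrarily, and the path
\begin{equation}
\begin{split}
xyyDxxDy&\to xyDyxxDy\to xyDyxDxy\to xyDyDxxy\to\oo DDyDxxy\\
&\to\oo DyDDxxy\to\oo DyDxDxy\to\oo DyDxxDy
\end{split}
\end{equation}
turns $0011\cdots$ into $111\cdots$.

A word with two doublons and $M\geq3$ can thus contract on the left, be rearranged, and expand on the right. Doing this twice translates it by two sites, so the reachable configurations form a connected periodic graph. For $\varphi=0$, and with all $\up$ operators ordered before all $\dn$ operators, the couplings on this graph are positive. By the Perron-Frobenius theorem the highest band has a strict maximum at zero momentum, so it is dispersive. This argument gives no lower bound on the speed. The size-independent speed and the definite direction rely on the pulses.

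\section{Experimental considerations}
\label{sec:exp}

The pulse protocols need spin-dependent nearest-neighbor interactions, but no fine tuning. Two species with dipole moments in the ratio $2:3$ have $V_\up:V:V_\dn=4:6:9$. Take
\begin{equation}
(U,V,V_\up,V_\dn)=-(22,6,4,9)\,\delta .
\end{equation}
In units of $\delta$, the driven frequencies are $2,3,4,9,20,22,25$. The other classes have the frequencies $1,6,7,10,12,13,14,15,16,18,19,26,31$, with 6 and 10 occurring twice. The assumption of Section~\ref{sec:model} is thus satisfied. The initial states are product states, which must be prepared with site and spin resolution. After that, only the uniform modulation is needed.

The main demand is a small ratio $t_0/\delta$. We have not optimized the constants in Eq.~\eqref{eq:error}, and the ratios that they certify are far smaller than those used in the simulations of Ref.~\cite{dk}. As in that work, the model omits interactions beyond nearest neighbors and the dependence of the interactions on the lattice depth. Dipolar tails would split the resonances, and the pulses would have to be adapted to them.

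\section{Conclusion}
\label{sec:concl}

We have extended modulation driven propagation from dimers and trimers to multimers of every even size. The motion is directed and free of dispersion, and its speed is bounded below independently of size. Multimers can also be selected by size in optimal time, and the corrections to the rotating-wave description are under rigorous control.

Our construction does not cover odd $N$. In that case the pairs removed at the rear are offset from those added at the front, so the spin pattern used here is not reproduced. Selecting multimers with $N$ divisible by four would require a resting family without mirror symmetry. The best constant in Eq.~\eqref{eq:v} also remains open.

\appendix

\section{Moving the selected multimer}
\label{app:move}

We translate the word $010^{L-2}10$, with $L$ odd, by $d=2r>0$ sites. Negative $d$ follows by inverting the sequence.

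\emph{Rearrangements.} Carry the letter at position $j\leq M$ to position 1 with $j-1$ conveyor pulses, apply the end pulse for the left end, and undo the conveyor pulses. This exchanges $b_0$ and $b_j$. For even $M$ it also exchanges the mirror-image letters $b_{M+1}$ and $b_{M+1-j}$. For odd $M$ nothing else changes, and the right end can be treated in the same way. Hence for odd $M$ any permutation of a bounded number of letters at either end costs $O(1)$ pulses. We denote such rearrangements by $\sim$.

\emph{Short multimers.} For any odd $L\geq3$ we have $010^{L-2}10\sim0010^{L-3}10$, and
\begin{equation}
0010^{L-3}10\go{P}110^{L-3}10\to100^{L-3}11\go{E}010^{L-3}11\go{P}010^{L-3}100\sim0010^{L-3}10 .
\end{equation}
The unlabeled step is the exchange with $j=M=L-1$. The cycle advances the multimer by one site with $O(L)$ pulses, which suffices for $L<15$.

\emph{Long multimers.} For odd $M$ and any middle part $w$, we have
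\begin{equation}
00100\,w\,1010\go{P}1100\,w\,1010\to0011\,w\,1010\go{P}111\,w\,1010 .
\label{eq:macro}
\end{equation}
The middle step exchanges $b_0\leftrightarrow b_2$ and $b_1\leftrightarrow b_3$, using the exchanges with $j=1,2,3$. Their mirror images leave the ending $1010$ unchanged. Equation~\eqref{eq:macro} moves the left edge by two sites, keeps the right edge fixed, and costs $O(1)$ pulses.

Now consider words of the form
\begin{equation}
0101\;u_1\cdots u_k\;0\;1010,\qquad u_i\in\{00,10\},
\label{eq:cells}
\end{equation}
which have odd $M$. We call $u_i$ an empty cell if it is $00$ and a full cell if it is $10$. For $L\geq15$,
\begin{equation}
010^{L-2}10\sim0010^{L-4}100\go{P}110^{L-4}11\sim0101\,0^{L-8}\,1010
\label{eq:launch}
\end{equation}
produces such a word with $K=(L-9)/2\geq3$ empty cells. Three operations preserve the form~\eqref{eq:cells} and cost $O(1)$ pulses each.

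(i) \emph{Emission} replaces three empty cells at the left by two full ones and advances the left edge by two sites. By Eq.~\eqref{eq:macro}, it is realized as
\[
0101\,000000\cdots\sim00100\,10000\cdots\to111\,10000\cdots\sim0101\,1010\cdots .
\]

(ii) \emph{Absorption} replaces two full cells at the right by three empty ones and advances the right edge by two sites. By the mirrored inverse of Eq.~\eqref{eq:macro}, it is realized as
\[
\cdots1010\,0\,1010\sim\cdots100000\,111\to\cdots100000\,00100\sim\cdots000000\,0\,1010 .
\]

(iii) A \emph{shift} moves every full cell one place to the right, provided that the last cell is empty. The pulse $C_2$ followed by $C_1$ does this. It also turns the first four letters into $0110$ and the last six into $101000$, which we rearrange into $0101$ and $001010$.

Give the initial cells the fixed labels $1,\dots,K$, and continue the numbering as cells are added on the right. For $j=1,\dots,r$, perform emission $j$ after $3(j-1)$ shifts and absorption $j$ after $3(j-1)+K-3$ shifts. If an emission and an absorption coincide, emit first.

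Emission $j$ removes cell $j$ and fills cells $j+1$ and $j+2$. These three cells are present and empty beforehand, because the previous two full cells have moved on by three places or have been absorbed. After $K-3$ further shifts the new full cells are at $K+j-2$ and $K+j-1$. These are then the last two cells, so absorption $j$ applies and adds cell $K+j$. In particular, the last cell is empty before every shift.

After $O(K+r)$ operations the word again has $K$ empty cells. It has moved by $2r$ sites and has its original spin orientation. Inverting Eq.~\eqref{eq:launch} completes the translation.

\section{Corrections to the rotating-wave approximation}
\label{app:error}

We use the first step of the standard local high-frequency transformation~\cite{abanin}. During a pulse the exact interaction-picture Hamiltonian is
\begin{equation}
H_I(t)=\left[t_0+t_\mathrm{m}\cos(\omega t+\varphi)\right]\sum_\epsilon e^{i\epsilon t}T_\epsilon=\bar H+\dot G(t).
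\end{equation}
The Hermitian operator $G$ is obtained by replacing each oscillating factor $e^{i\nu t}$ by $e^{i\nu t}/(i\nu)$. All these frequencies satisfy $|\nu|\geq\delta$. In the frame $\psi=e^{-iG}\psi'$ the Hamiltonian becomes $\bar H+\Delta$, where
\begin{equation}
\Delta=i\int_0^1d\lambda\;e^{i\lambda G}\left[G,\,H_I-(1-\lambda)\dot G\right]e^{-i\lambda G}.
\label{eq:Delta}
\end{equation}
The exact evolution thus differs from the ideal one by the perturbation $\Delta$ and by factors $e^{\pm iG}$ at the two ends of each pulse.

The operators $H_I$, $\dot G$ and $G$ are sums of single hops whose amplitudes depend on four sites. The amplitudes are bounded by $2t_0$, $2t_0$ and $2t_0/\delta$, respectively. A configuration allows at most $2N$ hops. Bounding the norm by the largest absolute row sum gives $\|G\|\leq4Nt_0/\delta$.

Hops on bonds three or more apart commute. In a commutator, each first hop is therefore followed by at most ten second hops, from five bonds and two spins. For two such operators with amplitude bounds $\alpha$ and $\beta$, the commutator has norm at most $2\cdot2N\cdot10\,\alpha\beta$. Equation~\eqref{eq:Delta} then gives $\|\Delta\|\leq240Nt_0^2/\delta$.

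Every pulse lasts at least $\pi/(2t_0)$, so there are at most $2t_0\tau/\pi$ pulses. Adding the errors yields
\begin{equation}
\|\psi-\bar\psi\|\leq\left(\frac{16}{\pi}+240\right)N\frac{t_0^2\tau}{\delta},
\end{equation}
which proves the first bound in Eq.~\eqref{eq:error}.

For the second bound we may assume $\delta\geq t_0$, since it is trivial otherwise. Let $O(t)$ be $\hat n_{i\sigma}$ evolved backward from $\tau$ to $t$ with $\bar H$. By Duhamel's formula, the error in the density is at most $\int_0^\tau\|[\Delta,O]\|\,dt$ plus the sum of $\|[G,O]\|$ over both ends of all pulses.

Conjugation by $e^{i\lambda G}$ is an evolution for at most unit time with local terms of norm $O(1)$. By the Lieb-Robinson bound of Section~\ref{sec:exact}, both $O$ and $e^{-i\lambda G}Oe^{i\lambda G}$ are therefore supported on $O(1+t_0\tau)$ sites, up to exponentially decaying tails. The local terms of $G$ have norm $O(t_0/\delta)$, and those of the commutator in Eq.~\eqref{eq:Delta} have norm $O(t_0^2/\delta)$. Hence
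\begin{equation}
\|[G,O]\|\leq c\,\frac{t_0}{\delta}(1+t_0\tau),\qquad \|[\Delta,O]\|\leq c\,\frac{t_0^2}{\delta}(1+t_0\tau).
\end{equation}
Summing over pulses and integrating over time proves the second bound.

\end{document}
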